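\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the improved Hardy inequality]{A short proof of the improved one-dimensional Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the improved Hardy inequality of Frank, Laptev and Weidl, for all $1<p<\infty$ and with the sharp constant. It uses only the fundamental theorem of calculus and Tonelli's theorem. In particular, it needs no rearrangements, and the classical Hardy inequality is obtained as a consequence instead of being assumed.
\end{abstract}

\maketitle

\section{Introduction}

For $1<p<\infty$, Hardy's inequality controls a function $u$ on the halfline that vanishes at the origin in terms of its derivative,
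\begin{equation}
\label{eq:hardy}
\int_0^\infty \frac{|u(r)|^p}{r^p}\,dr \leq \left(\frac{p}{p-1}\right)^p \int_0^\infty |u'(r)|^p\,dr \,.
\end{equation}
Its early history is told in \cite{KuMaPe}. Frank, Laptev and Weidl \cite[Theorem 1]{FrLaWe} showed that the integrand on the left can be replaced by a maximal function at no cost in the constant. Their result is the following.

\begin{theorem}\label{main}
Suppose that $1<p<\infty$, that $u$ is locally absolutely continuous on $(0,\infty)$ and that $\liminf_{r\to 0}|u(r)|=0$. Then
\begin{equation}
\label{eq:main}
\int_0^\infty \max\left\{ \sup_{0<s\leq r} \frac{|u(s)|^p}{r^p},\, \sup_{r\leq s<\infty} \frac{|u(s)|^p}{s^p} \right\} dr
\leq \left(\frac{p}{p-1}\right)^p \int_0^\infty |u'(r)|^p\,dr \,.
\end{equation}
\end{theorem}

Taking $s=r$ in either supremum gives back \eqref{eq:hardy}. As shown in \cite{FrLaWe}, the theorem also implies the weighted Hardy inequalities of Kac and Kre\u{\i}n and of Tomaselli.

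The purpose of this note is to give a simpler proof of Theorem \ref{main}. We cut $|u'|$ at a height $\tau$, which places the graph of $|u|$ below a line of slope $\tau$. This one line controls both suprema and bounds the measure of a superlevel set of the integrand. Integrating that bound over $\tau$ gives \eqref{eq:main}.

Let us compare this with the existing arguments. The proof in \cite{FrLaWe} replaces $f=u'$ by its nonincreasing rearrangement $f^*$ and evaluates the suprema for the latter. It takes three facts from the literature: the equimeasurability of $|f|$ and $f^*$, the inequality $\int_0^s|f|\,dt\leq\int_0^s f^*\,dt$, and the sharp inequality \eqref{eq:hardy}, which supplies the constant. The subsequent papers \cite{RoSu} on sequences and \cite{RoRuSu} on higher dimensions follow the same route. Alternatively, one can regard the averages $s^{-1}\int_0^s|f|\,dt$ as values of a martingale, as in the work of Dubins and Gilat \cite{DuGi}, and appeal to Doob's maximal inequality. The standard proof of that inequality consists of a weak-type bound obtained by stopping, an integration over levels, H\"older's inequality, and a truncation which allows one to divide by a power of the left side. Of all these ingredients we keep only the integration over levels. The resulting proof of \eqref{eq:main} is no longer than the usual proof of \eqref{eq:hardy} alone.

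The devices that we use have a history of their own. Cutting a function at a height proportional to the level under consideration is a classical way of proving maximal inequalities and goes back at least to Wiener \cite{Wi}. The closest precedent known to us is the proof of Doob's inequality by Ob\l\'oj, Spoida and Touzi \cite[Section 3.1]{ObSpTo}. For a submartingale $X$ they start from the bound
$$
\mathbb P\Big( \sup_{t\leq T} X_t\geq y \Big) \leq \frac{\mathbb E\,(X_T-\zeta)_+}{y-\zeta} \,,
\qquad \zeta<y \,,
$$
which has its origin in the work of Blackwell and Dubins \cite{BlDu}, and they reach the sharp constant by choosing $\zeta=\frac{p-1}{p}\,y$ and integrating over $y$. Our inequality \eqref{eq:level} is the analogue of this bound, and our choice of height and final integration are the same as theirs. What we add is the observation that, for the maximal function in \eqref{eq:main}, this bound is an immediate consequence of the fundamental theorem of calculus.

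Section \ref{sec:main} contains the complete proof of Theorem \ref{main}. The two short sections after it are complements, concerning the optimality of the constant and the version for sequences.

\section{The main inequality}\label{sec:main}

We write $q:=p/(p-1)$ and $a_+:=\max\{a,0\}$. For $u$ as in Theorem \ref{main} and $r,\tau>0$, let
$$
m(r) := \sup_{s>0} \frac{|u(s)|}{\max\{r,s\}}
\qquad\text{and}\qquad
E(\tau) := \int_0^\infty \big(|u'(t)|-\tau\big)_+\,dt \,.
$$
These functions take values in $[0,\infty]$ and are nonincreasing, hence measurable. The integrand on the left side of \eqref{eq:main} is $m(r)^p$.

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\epsilon<s$ we have $|u(s)|\leq|u(\epsilon)|+\int_0^s|u'(t)|\,dt$. Taking the lower limit as $\epsilon\to0$ and using $|u'|\leq\tau+(|u'|-\tau)_+$, we find $|u(s)|\leq\tau s+E(\tau)$. Dividing by $\max\{r,s\}$ gives
\begin{equation}
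\label{eq:pointwise}
m(r) \leq \tau + \frac{E(\tau)}{r}
\qquad\text{for all}\ r,\tau>0 \,.
\end{equation}
Since $q-1=1/(p-1)$, it follows that $m(r)>q\tau$ is possible only if $r<(p-1)E(\tau)/\tau$. Thus,
\begin{equation}
\label{eq:level}
\big|\{m>q\tau\}\big| \leq (p-1)\,\frac{E(\tau)}{\tau} \,.
\end{equation}
We multiply by $p\tau^{p-1}$ and integrate to obtain
\begin{equation}
\label{eq:integrate}
\begin{aligned}
\int_0^\infty \left(\frac{m(r)}{q}\right)^p dr
& = p\int_0^\infty \big|\{m>q\tau\}\big|\,\tau^{p-1}\,d\tau \\
& \leq p(p-1)\int_0^\infty E(\tau)\,\tau^{p-2}\,d\tau
= \int_0^\infty |u'(t)|^p\,dt \,.
\end{aligned}
\end{equation}
The two equalities hold by Tonelli's theorem, since
$$
a^p = p\int_0^a \tau^{p-1}\,d\tau
\qquad\text{and}\qquad
p(p-1)\int_0^b (b-\tau)\,\tau^{p-2}\,d\tau = b^p
$$
for $a=m(r)/q$ and $b=|u'(t)|$. This proves \eqref{eq:main}.
\end{proof}

All integrands above are nonnegative, so there is no need to know in advance that any of the integrals is finite.

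\begin{remark}
Minimizing the right side of \eqref{eq:pointwise} over $\tau$ gives $r^{-1}\int_0^r (u')^*(t)\,dt$; see \cite[Chapter 2, Section 6]{BeSh}. This is the bound on $m(r)$ found in \cite{FrLaWe}, where \eqref{eq:hardy} is then invoked to integrate its $p$-th power. The simplification comes from \emph{not} minimizing. When $\tau$ is tied to the level of $m$, the estimate stays linear in $E$ and can be integrated exactly.
\end{remark}

\section{The sharp constant}\label{sec:sharp}

We recall the standard example which shows that the constant $q^p$ cannot be lowered. Let $1/q<\alpha<1$ and $u(r)=\min\{r,1\}^\alpha$. Then $u'\in L^p(0,\infty)$ and
$$
\int_0^\infty m(r)^p\,dr \geq \int_0^1 r^{(\alpha-1)p}\,dr = \alpha^{-p}\int_0^\infty |u'(r)|^p\,dr \,.
$$
The factor $\alpha^{-p}$ tends to $q^p$ as $\alpha\downarrow 1/q$.

The limiting exponent also explains the choice of the level $q\tau$ in the proof. For $u(r)=r^{1/q}$ one has $m(r)=r^{-1/p}=q\,u'(r)$, so the sets $\{m>q\tau\}$ and $\{u'>\tau\}$ are the same interval $(0,\rho)$. Moreover,
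$$
E(\tau) = u(\rho)-\tau\rho = (q-1)\,\tau\rho \,.
$$
Hence this function gives equality in \eqref{eq:level} for every $\tau>0$.

\section{The discrete inequality}\label{sec:discrete}

The argument applies equally to sequences. It yields the following result, which Roychowdhury and Suragan \cite[Theorem 3.2]{RoSu} deduced, for finitely supported sequences, from the discrete Hardy inequality by rearrangement.

\begin{theorem}\label{discrete}
Suppose that $1<p<\infty$ and that $(u_n)_{n\geq0}$ is a sequence of complex numbers with $u_0=0$. Then
$$
\sum_{n=1}^\infty \max\left\{ \max_{1\leq k\leq n}\frac{|u_k|^p}{n^p},\, \sup_{k\geq n}\frac{|u_k|^p}{k^p} \right\}
\leq \left(\frac{p}{p-1}\right)^p \sum_{n=1}^\infty |u_n-u_{n-1}|^p \,.
$$
\end{theorem}

\begin{proof}
Put
$$
m(n):=\sup_{k\geq1}\frac{|u_k|}{\max\{n,k\}}
\qquad\text{and}\qquad
E(\tau):=\sum_{j=1}^\infty\big(|u_j-u_{j-1}|-\tau\big)_+ \,.
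$$
Telescoping gives $|u_k|\leq\tau k+E(\tau)$, so \eqref{eq:pointwise} holds with $r=n$. For any $x\geq 0$ there are at most $x$ positive integers below $x$, and therefore \eqref{eq:level} holds for the counting measure. The computation \eqref{eq:integrate}, with sums in place of the integrals over $r$ and $t$, completes the proof.
\end{proof}

\end{document}
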